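# MEROMORPHIC EXTENSIONS FROM TWO FAMILIES OF CIRCLES AND THE THREE-POINT THEOREM: A PROOF BY RESIDUES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** J. Globevnik characterized polyanalytic functions on the unit disc by meromorphic extendibility from two families of circles. He deduced that the complex lines through three suitable points of $\mathbb C^2$ test holomorphic extendibility of continuous functions on the unit sphere. We give an elementary proof of these theorems in full generality. One area integral is evaluated by residues along each of the two families, and the two answers are compared using the Weierstrass approximation theorem. No CR geometry is needed.

## 1. The main results

Let $\Delta$ be the open unit disc. For a circle $\Gamma$ with center $c(\Gamma)$, let $A(\Gamma)$ be the algebra of functions on $\Gamma$ that extend continuously to the closed disc bounded by $\Gamma$ and holomorphically to its interior. For an integer $n\ge0$ put
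$$A_n(\Gamma)=(z-c(\Gamma))^{-n}A(\Gamma).$$
We write $f\in A_n(\Gamma)$ when $f|\Gamma$ belongs to this space.

For $\alpha\in\Delta$, the family $\mathcal C_\alpha$ consists of the circles $|z-\alpha|=R|1-\bar\alpha z|$, $0<R<1$. For $\alpha\in b\Delta$, it consists of the circles in $\overline\Delta$, other than $b\Delta$, that contain $\alpha$. A function on an open set is *polyanalytic of order $\le n$* if it equals $\sum_{j=0}^n a_j(z)\bar z^j$ with the $a_j$ holomorphic on that set.

The three results below are due to Globevnik [G3]. Our contribution is the proof of the first, which carries the difficulty of all three.

**THEOREM 1.1.** *Let $\alpha,\beta$ be distinct points of $\overline\Delta$, let $n\geq 0$ and let $f\in C(\overline\Delta)$. If $f\in A_n(\Gamma)$ for all $\Gamma\in\mathcal C_\alpha\cup\mathcal C_\beta$, then $f$ is polyanalytic of order $\le n$ on $\Delta$. Conversely, if $f$ is polyanalytic of order $\le n$ on $\Delta$, then $f\in A_n(\Gamma)$ for all circles $\Gamma\subset\overline\Delta$.*

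The case $n=0$ goes back to A. Tumanov [T] when both points lie on $b\Delta$, and to Globevnik [G1, G2] otherwise. Real-analytic $f$ were treated by M. Agranovsky [A2].

Let $\mathbb B$ be the open unit ball of $\mathbb C^2$, $\langle a|b\rangle$ the Hermitian product, and $\Lambda(a,b)$ the complex line joining $a$ and $b$. A function $f\in C(b\mathbb B)$ *extends along* a complex line $\Lambda$ if its restriction to $\Lambda\cap b\mathbb B$ has a continuous extension to $\Lambda\cap\overline{\mathbb B}$ that is holomorphic on $\Lambda\cap\mathbb B$. Let $E(f)$ be the set of points $a\in\mathbb C^2$ such that $f$ extends along every complex line through $a$.

**THEOREM 1.2.** *Let $f\in C(b\mathbb B)$, and let $a,b\in E(f)$ be distinct points such that $\Lambda(a,b)$ meets $\mathbb B$ and $\langle a|b\rangle\ne1$. Then $\Lambda(a,b)\cap\mathbb B\subset E(f)$.*

In [G3] the condition $\langle a|b\rangle\neq1$ is imposed only when one point is in $\mathbb B$ and the other is outside $\overline{\mathbb B}$. In all other cases it holds automatically (see Section 3), so the two formulations agree.

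**COROLLARY 1.3.** *Let $f,a,b$ be as in Theorem 1.2. Suppose that $E(f)$ also contains a point $c\notin\Lambda(a,b)$ for which $\langle a|c\rangle$ and $\langle b|c\rangle$ are not both $1$. Then $f$ extends holomorphically through $\mathbb B$.*

For three points of $\mathbb B$ this was conjectured by Agranovsky [A1] and proved by L. Baracco [B], using propagation of CR extendibility and the edge of the wedge theorem. Lines through finitely many interior points are also studied in [KM]. Baracco and S. Pinton [BP] later treated a joining line tangent to the sphere, using CR methods together with [G3].

The only earlier proof of Theorem 1.1 that we know is the one in [G3]. It lifts $f$ to a CR function on two hypersurfaces in $\mathbb C^2$ and extends that function by the Lewy–Rossi argument, following [T]. Growth estimates, a continuity theorem for conformal maps and Liouville's theorem then produce a polynomial. Its coefficients must still be continued across two slits and two points, and three positions of $\alpha,\beta$ are distinguished.

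Here these steps are replaced by one explicit formula, Lemma 4.1. It converts an area integral of $f$ into integrals over segments issuing from $\alpha$, and equally into integrals over segments issuing from $\beta$. The latter stay away from $\alpha$, so the densities of the former must cancel near $\alpha$. This cancellation says that the extensions of $f$ depend polynomially on the circle. The argument is the same for all $n$ and all positions of the two points.

## 2. Circles and automorphisms

For $\alpha\in\overline\Delta$ we have
$$|1-\bar\alpha z|^2=|z-\alpha|^2+(1-|\alpha|^2)(1-|z|^2).\tag{2.1}$$
For $0<t<1$, the equation
$$t\,|z-\alpha|^2=(1-t)(1-|z|^2)\tag{2.2}$$
defines a circle $\Gamma_t$ with center $t\alpha$ and radius $r_t$, where $r_t^2=(1-t)(1-t|\alpha|^2)$. These are exactly the circles of $\mathcal C_\alpha$. This follows from (2.1) if $|\alpha|<1$, and from $r_t=1-t$ if $|\alpha|=1$.

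On a circle $\Gamma$ with center $c$ and radius $r$ we have $\bar z-\bar c=r^2/(z-c)$. Therefore
$$A_n(\Gamma)=\{h_0+h_1\bar z+\dots+h_n\bar z^n:\ h_j\in A(\Gamma)\}.\tag{2.3}$$
This proves the converse in Theorem 1.1 for $\Gamma\subset\Delta$. For $\Gamma\subset\overline\Delta$, pass to the limit from smaller concentric circles, using the uniform continuity of $f$.

The direct assertion reduces to the following statement, proved in Sections 4 and 5.

**PROPOSITION 2.1.** *Let $-1\le\alpha<\beta\le1$, and let $f\in C(\overline\Delta)$ belong to $A_n(\Gamma)$ for all $\Gamma\in\mathcal C_\alpha\cup\mathcal C_\beta$. Then $f$ is polyanalytic of order $\le n$ on $\Delta\setminus\{\alpha\}$.*

To see that this suffices, associate with an automorphism $\varphi(z)=(\mu z+\nu)/(\bar\nu z+\bar\mu)$ of $\Delta$, where $|\mu|^2-|\nu|^2=1$, the operation
$$f\longmapsto(\nu\bar z+\mu)^n\,f\circ\varphi .$$
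It sends $h\bar z^j$ to $(h\circ\varphi)(\bar\mu\bar z+\bar\nu)^j(\nu\bar z+\mu)^{n-j}$. So it preserves polyanalyticity of order $\le n$, and by (2.3) it maps $A_n(\varphi(\Gamma))$ to $A_n(\Gamma)$. Its inverse is the operation with parameters $\bar\mu,-\nu$. Also, $\varphi$ carries $\mathcal C_\gamma$ to $\mathcal C_{\varphi(\gamma)}$.

Any two distinct points of $\overline\Delta$ can be moved by an automorphism into $[-1,1]$, in either order. Hence, under the hypothesis of Theorem 1.1, the proposition gives a representation $f=\sum_{j\le n} a_j\bar z^j$ on $\Delta\setminus\{\alpha\}$ and another on $\Delta\setminus\{\beta\}$. Such coefficients are unique, as repeated differentiation in $\bar z$ shows. The two representations therefore combine to give one on $\Delta$.

## 3. Theorem 1.2 and Corollary 1.3 from Theorem 1.1

This section follows [G3]. The Fourier decomposition comes from [A1, G2], and the factor that moves the poles to the centers of the circles is Agranovsky's [A1, A2].

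**Proof of Theorem 1.2.** After a unitary map, $\Lambda(a,b)=\{w=\kappa\}$ with $0\le\kappa<1$. The projective map
$$(z,w)\mapsto\frac{(\sqrt{1-\kappa^2}\,z,\ w-\kappa)}{1-\kappa w}$$
preserves $\mathbb B$, $b\mathbb B$ and complex lines. It sends $a,b$ to distinct points $(p_1,0),(p_2,0)$ with
$$1-\langle a|b\rangle=(1-\kappa^2)(1-p_1\bar p_2).$$
In particular, $\langle a|b\rangle=1$ is possible only if one of $|p_1|,|p_2|$ is less than $1$ and the other is greater than $1$, as claimed in Section 1.

We may thus assume $a=(p_1,0)$, $b=(p_2,0)$ and $p_1\bar p_2\neq1$. Put $\alpha_i=p_i$ if $|p_i|\le1$, and $\alpha_i=1/\bar p_i$ otherwise. Then $\alpha_1\ne\alpha_2$. The line $w=\lambda(z-p_i)$ meets $b\mathbb B$ over the set
$$|\lambda|^2|z-p_i|^2=1-|z|^2 .$$
By (2.1) and (2.2), every circle of $\mathcal C_{\alpha_i}$ arises in this way. (When $|p_i|>1$, use $|z-p_i|=|p_i||1-\bar\alpha_iz|$.)

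For $k\in\mathbb Z$ let
$$f_k(z,w)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}f(z,e^{i\theta}w)\,d\theta .$$
Rotations in $w$ fix $a$ and $b$, so $a,b\in E(f_k)$. By Fejér's theorem, $f$ is a uniform limit of linear combinations of the $f_k$. It is therefore enough to prove the conclusion for each $f_k$.

Let $k<0$. The function $w^{-k}f_k$ is invariant under rotations in $w$, so it is a continuous function of $z\in\overline\Delta$. It belongs to $A(\Gamma)$ for all $\Gamma\in\mathcal C_{\alpha_1}\cup\mathcal C_{\alpha_2}$, so it is holomorphic by Theorem 1.1. It vanishes on $b\Delta$, hence $f_k=0$.

Let $k\ge0$. Now $F_k=\bar w^kf_k$ is a continuous function of $z\in\overline\Delta$. On the lines above, $\bar w^k=\bar\lambda^k(\bar z-\bar p_i)^k$. By (2.3), $F_k\in A_k(\Gamma)$ for all $\Gamma\in\mathcal C_{\alpha_1}\cup\mathcal C_{\alpha_2}$. By Theorem 1.1, $F_k$ is polyanalytic of order $\le k$.

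Fix $\gamma\in\Delta$. A line $w=\lambda(z-\gamma)$ with $\lambda\ne0$ meets $b\mathbb B$ over a circle $\Gamma=\{|z-z_0|=r\}\subset\Delta$ that surrounds $\gamma$. On this intersection
$$f_k=\frac{F_k}{\bar w^k}=\frac{(z-z_0)^kF_k(z)}{\bar\lambda^k\,[\,r^2-(\bar\gamma-\bar z_0)(z-z_0)\,]^k}.$$
The numerator is in $A(\Gamma)$. The denominator has no zero in the closed disc, since $|\gamma-z_0|<r$. So $f_k$ extends along this line.

Two lines through $(\gamma,0)$ remain. The line $w=0$ passes through $a$, and on $\{z=\gamma\}\cap b\mathbb B$ the function $f_k$ is a constant multiple of $w^k$. Thus $(\gamma,0)\in E(f_k)$. ∎

**Proof of Corollary 1.3.** The set $V=\{p\in\Lambda(a,b)\cap\mathbb B:\langle p|c\rangle\ne1\}$ is nonempty and open in $\Lambda(a,b)$. By Theorem 1.2 it lies in $E(f)$. Applying that theorem to $p\in V$ and $c$, we find that $E(f)$ contains the nonempty open set
$$U=\mathbb B\cap\{c+\zeta(p-c):p\in V,\ \zeta\in\mathbb C\setminus\{0\}\}.$$
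Every point of $\mathbb B$ lies on a line through two points of $U$, so a third application gives $\mathbb B\subset E(f)$. Thus $f$ extends along every complex line.

It is classical that such a function extends through $\mathbb B$ [AV, S], and the argument is short here. Each $f_k$ extends along every line. The preceding proof shows that $f_k=0$ for $k<0$. For $k\geq0$ and $w\neq0$ it gives $f_k=c_k(z)w^k$, where $c_k=F_k/(1-|z|^2)^k$ is smooth on $\Delta$.

By (2.1), each circle $\Gamma\subset\Delta$ is the projection of the intersection of $b\mathbb B$ with a line $w=\lambda(1-\bar\gamma z)$, where $\gamma\in\Delta$ and $\lambda\ne0$. On this line $w$ has no zero over $\overline\Delta$, so $c_k\in A(\Gamma)$ and $\int_\Gamma c_k\,dz=0$. By Green's formula, $c_k$ is holomorphic.

The function $c_k(z)w^k$ extends $f_k$ continuously to $\overline{\mathbb B}$. This is clear for $k=0$. For $k>0$ we have $f_k(z,0)=0$, so
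$$|c_k(z)w^k|\le|f_k(z,\sqrt{1-|z|^2})|\to0\qquad(|z|\to1).$$
Fejér's theorem and the maximum principle finish the proof. ∎

## 4. From an area integral to integrals over segments

In this section $\alpha\in[-1,1]$, the circles $\Gamma_t$ are given by (2.2), and $f\in C(\overline\Delta)$ belongs to $A_n(\Gamma_t)$ for $0<t<1$. Let $D_t$ be the open disc bounded by $\Gamma_t$, and let
$$g_t=\text{the holomorphic extension of }(z-t\alpha)^nf(z)\text{ from }\Gamma_t\text{ to }D_t .$$
The maximum principle gives $|g_t|\le\max|f|$. Cauchy's formula shows that $g_t(z)$ is jointly continuous in $t$ and $z\in D_t$.

**Integration over the circles.** Put
$$q(z)=(z-\alpha)(1-\alpha z),\qquad \ell(z)=1+\alpha^2-\alpha z-\alpha\bar z,\qquad \tau(z)=\frac{1-|z|^2}{\ell(z)}.$$
Since $\ell=1-|z|^2+|z-\alpha|^2$, we have $0<\tau<1$ on $\Delta\setminus\{\alpha\}$. Within $\Delta$, the circle $\Gamma_t$ is $\{\tau=t\}$ and the disc $D_t$ is $\{\tau>t\}$. Direct calculation gives
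$$z-\alpha\tau=\frac q\ell,\qquad \frac{\partial\tau}{\partial\bar z}=-\frac q{\ell^2}.\tag{4.1}$$
Along the positively oriented circle $\Gamma_t$ we therefore have
$$\frac{|dz|}{|\nabla\tau|}=\frac{dz}{-2i\,\partial\tau/\partial\bar z}=\frac{q(z)\,dz}{2i(z-t\alpha)^2}.$$
Let $\sigma$ be area measure. Integrating over the level curves of $\tau$, we get for $\psi\in C(\overline\Delta)$
$$\frac1\pi\int_\Delta\psi\,d\sigma=\int_0^1\left[\frac1{2\pi i}\int_{\Gamma_t}\frac{\psi(z)q(z)}{(z-t\alpha)^2}\,dz\right]dt.\tag{4.2}$$
For $\alpha=0$ this is integration in polar coordinates.

**The poles.** Define a polynomial $Q$, affine in each variable, by either of the equal expressions
$$\begin{aligned}Q(t,z,u)&=(z-t\alpha)(1-t\alpha u)-r_t^2u\\&=(1-t)(z-u)+t(1-\alpha u)(z-\alpha).\end{aligned}\tag{4.3}$$
The first expression gives
$$Q(t,z,u)=(z-t\alpha)(1-u\bar z)\qquad(z\in\Gamma_t).\tag{4.4}$$
The second gives
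$$Q=z-u+t\,m(z,u),\qquad\text{where}\quad m(z,u)=(u-z)+(1-\alpha u)(z-\alpha).$$

For $0<t<1$ and $u\in(-1,1)\setminus\{\alpha\}$, let $\xi(t,u)$ be the zero of $Q(t,\cdot,u)$. We need three facts.

**(i)** By the first expression in (4.3), $\xi(t,u)$ is the reflection of $1/u$ in $\Gamma_t$ (with $1/0=\infty$). So it lies in $D_t$, and different values of $u$ give different points.

**(ii)** By the second expression, $\xi(t,u)$ is the mean of $u$ and $\alpha$ with positive weights $1-t$ and $t(1-\alpha u)$. As $t$ goes from $0$ to $1$, it moves strictly monotonically from $u$ to $\alpha$. For $x$ strictly between $u$ and $\alpha$, the two summands of $m(x,u)$ have the same sign. So $m(x,u)\ne0$, and the inverse function is
$$t=T(x,u)=\frac{u-x}{m(x,u)}.$$

**(iii)** If $x=\xi(t,u)$, then $t\,m(x,u)=u-x$. Hence for every $v$
$$m(x,u)\,Q(t,x,v)=(x-v)\,m(x,u)+(u-x)\,m(x,v)=(u-v)\,q(x).\tag{4.5}$$

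**LEMMA 4.1.** *Let $u_0,\dots,u_{n+1}$ be distinct points of $(-1,1)\setminus\{\alpha\}$. For $x$ strictly between $\alpha$ and $u_j$, put*
$$\rho_j(x)=\frac{m(x,u_j)^n\;g_{T(x,u_j)}(x)}{q(x)^n\prod_{k\ne j}(u_j-u_k)}.\tag{4.6}$$
*Then $\rho_j$ is continuous and $q^n\rho_j$ is bounded. For every polynomial $h$ divisible by $q^n$,*
$$\frac1\pi\int_\Delta\frac{f(z)h(z)}{\prod_{j=0}^{n+1}(1-u_j\bar z)}\,d\sigma(z)=\sum_{j=0}^{n+1}\int_\alpha^{u_j}h(x)\rho_j(x)\,dx.\tag{4.7}$$

**Proof.** Continuity and boundedness follow from the corresponding properties of $g_t$. By (4.2) and (4.4), the left side of (4.7) equals
$$\int_0^1\left[\frac1{2\pi i}\int_{\Gamma_t}\frac{g_t(z)h(z)q(z)}{\prod_jQ(t,z,u_j)}\,dz\right]dt.$$
Indeed, (4.4) supplies $n+2$ factors $z-t\alpha$. Two of them cancel the denominator in (4.2), and the other $n$ turn $f$ into $g_t$.

By (i), the denominator has $n+2$ simple zeros, all in $D_t$. By (4.5), the residue at $x=\xi(t,u_j)$ is
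$$\frac{g_t(x)h(x)q(x)}{Q_z(t,x,u_j)\prod_{k\ne j}Q(t,x,u_k)}
=h(x)\rho_j(x)\,\frac{m(x,u_j)}{Q_z(t,x,u_j)}
=-h(x)\rho_j(x)\,\frac{\partial\xi}{\partial t}(t,u_j).$$
The last equality comes from differentiating $Q(t,\xi(t,u_j),u_j)=0$, since $Q_t=m$. Now integrate over $0<t<1$. By (ii), $x$ runs from $u_j$ to $\alpha$, which gives (4.7). ∎

## 5. Completing the proof of Theorem 1.1

We prove Proposition 2.1. The notation of Section 4 refers to the point $\alpha$, and a tilde marks the corresponding objects for $\beta$.

**Step 1: a divided difference vanishes.** Fix distinct $t_0,\dots,t_{n+1}\in(0,1)$. On the smallest of the discs $D_{t_j}$ consider the holomorphic function
$$G(z)=\sum_{j=0}^{n+1}\frac{g_{t_j}(z)}{\prod_{k\ne j}(t_j-t_k)}.$$
We claim that $G\equiv0$.

We have $Q(t_j,\alpha,\beta)=(1-t_j)(\alpha-\beta)<0$. So every $x\in(\alpha,\beta)$ close enough to $\alpha$ satisfies
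$$Q(t_j,x,\beta)<0<t_j\,q(x)=Q(t_j,x,x)\qquad(0\le j\le n+1).$$
Fix such an $x$, and choose $u_j\in(x,\beta)$ with $Q(t_j,x,u_j)=0$. Then $x=\xi(t_j,u_j)\in D_{t_j}$ and $t_j=T(x,u_j)$.

Put $m_j=m(x,u_j)$, which is nonzero by (ii). Since $Q(t_j,x,u_k)=m_k(t_j-t_k)$, identity (4.5) reads
$$m_jm_k(t_j-t_k)=(u_j-u_k)\,q(x).$$
In particular, the $u_j$ are distinct. Substituting into (4.6), we obtain
$$\sum_j\rho_j(x)=\frac{q(x)}{m_0\cdots m_{n+1}}\,G(x).\tag{5.1}$$

Now apply Lemma 4.1 with these $u_j$, once for $\alpha$ and once for $\beta$. The left side of (4.7) is the same both times. Hence, for every polynomial $h$ divisible by $(q\tilde q)^n$,
$$\sum_j\int_\alpha^{u_j}h(y)\rho_j(y)\,dy+\sum_j\int_{u_j}^{\beta}h(y)\tilde\rho_j(y)\,dy=0.$$
Extend each $\rho_j$ and $\tilde\rho_j$ by zero to $[\alpha,\beta]$. The bounded function $(q\tilde q)^n\sum_j(\rho_j+\tilde\rho_j)$ is then orthogonal to all polynomials. By the Weierstrass theorem it vanishes almost everywhere.

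On the interval $(\alpha,\min_j u_j)$, which contains $x$, all the $\tilde\rho_j$ are zero and all the $\rho_j$ are continuous. Thus $\sum_j\rho_j(x)=0$, and $G(x)=0$ by (5.1). This holds for an interval of values of $x$, so $G\equiv0$.

**Step 2: the formula for $f$.** Let $z\in\Delta$. By Step 1, all divided differences of order $n+1$ of the function $t\mapsto g_t(z)$, $0<t<\tau(z)$, vanish. So this function is a polynomial of degree $\le n$:
$$g_t(z)=\sum_{k=0}^nb_k(z)\,t^k\qquad(z\in D_t).\tag{5.2}$$
On a disc $D_s$, Lagrange interpolation at $n+1$ fixed nodes in $(0,s)$ expresses each $b_k$ as a linear combination, with constant coefficients, of holomorphic functions $g_t$. The discs $D_s$ exhaust $\Delta$, so the $b_k$ are holomorphic on $\Delta$.

By continuity, (5.2) also holds on $\Gamma_t\cap\Delta$, where $g_t=(z-t\alpha)^nf$. For $z\in\Delta\setminus\{\alpha\}$ take $t=\tau(z)$, multiply by $\ell(z)^n$ and use (4.1). The result is
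$$q(z)^nf(z)=\sum_{k=0}^nb_k(z)\,(1-z\bar z)^k\,(1+\alpha^2-\alpha z-\alpha\bar z)^{n-k}.$$
The right side is polyanalytic of order $\le n$, and $q$ is holomorphic without zeros on $\Delta\setminus\{\alpha\}$. This proves Proposition 2.1, and with it Theorem 1.1, Theorem 1.2 and Corollary 1.3. ∎

## 6. Remarks

**Remark.** In the coordinate $w=1/u$, the curve $Q(t,z,u)=0$ is the complexification of $\Gamma_t$ used in [AG, T, G1, G2, G3]. The insight that polynomial behavior first appears over the segment joining $\alpha$ and $\beta$ belongs to [G3]. Lemma 4.1 obtains that behavior directly, without extending any function to an open subset of $\mathbb C^2$.

**Remark.** If $\alpha,\beta\in\Delta$, the proof gives polyanalyticity for every $f\in C(\Delta)\cap L^1(\Delta)$ satisfying the extension hypothesis. Formula (4.2) remains valid for integrable functions, and Step 1 needs only the integrability of $q^n\rho_j$ and $\tilde q^n\tilde\rho_j$. For $t\ge1/2$ the $g_t$ are uniformly bounded, because $\overline D_{1/2}\subset\Delta$. For $t<1/2$, Cauchy's formula gives
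$$|g_t(\xi(t,u_j))|\le C\int_{\Gamma_t}|f|\,|dz|.$$
This suffices, since $\nabla\tau$ and $\partial\xi/\partial t$ are bounded. The example $z(z-\frac12)/(1-|z|^2)$ from [G3], with $n=0$, $\alpha=0$ and $\beta=\frac12$, shows that $L^1$ cannot be replaced by $L^p$ for any $p<1$.

## REFERENCES

[A1] M. L. Agranovsky: Holomorphic extension from the unit sphere in $\mathbb C^n$ into complex lines passing through a finite set. arXiv:0910.3592

[A2] M. L. Agranovsky: Characterization of polyanalytic functions by meromorphic extensions into chains of circles. arXiv:0910.3578

[AG] M. L. Agranovsky and J. Globevnik: Analyticity on circles for rational and real-analytic functions of two real variables. J. Anal. Math. 91 (2003) 31–65

[AV] M. L. Agranovsky and R. E. Val'skii: Maximality of invariant algebras of functions. Sibirsk. Mat. Zh. 12 (1971) 3–12

[B] L. Baracco: Separate holomorphic extension along lines and holomorphic extension from the sphere to the ball. arXiv:1003.4705

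[BP] L. Baracco and S. Pinton: Testing families of analytic discs in the unit ball. arXiv:2107.08420

[G1] J. Globevnik: Analyticity of functions analytic on circles. J. Math. Anal. Appl. 360 (2009) 363–368

[G2] J. Globevnik: Small families of complex lines for testing holomorphic extendibility. arXiv:0911.5088

[G3] J. Globevnik: Meromorphic extensions from small families of circles and holomorphic extensions from spheres. arXiv:1101.0136

[KM] A. M. Kytmanov and S. G. Myslivets: Holomorphic extension of continuous functions along finite families of complex lines in a ball. J. Sib. Fed. Univ. Math. Phys. 8 (2015) 291–302

[S] E. L. Stout: The boundary values of holomorphic functions of several complex variables. Duke Math. J. 44 (1977) 105–108

[T] A. Tumanov: Testing analyticity on circles. Amer. J. Math. 129 (2007) 785–790
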